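\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
\DeclareMathOperator{\spect}{sp}

\begin{document}

\title{On maximal ideals of commutative nonarchimedean Banach rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya showed that a uniform Banach field over a densely valued field has only one point in its Gel'fand spectrum. We extend this from fields to rings, in the form of a Nullstellensatz with no finiteness hypothesis: every nonempty open subset of the spectrum contains the zero locus of a maximal ideal. This holds for stably uniform Banach algebras over densely valued fields and for all perfectoid rings. For open sets defined by one function, it holds for every uniform Banach ring with a topologically nilpotent unit. It holds for all uniform Banach algebras over a given field if and only if the residue field or the value group is uncountable, and then uniformity is not needed.
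\end{abstract}

\maketitle

For a commutative complex Banach algebra, the Gel'fand--Mazur theorem identifies maximal ideals with points of the spectrum. For a commutative nonarchimedean Banach ring $A$, the relationship is looser: the kernel of a point of the Gel'fand spectrum $\calM(A)$ need not be maximal, and a maximal ideal may vanish at many points. Kedlaya proved that if $A$ is a field, and is either a uniform Banach algebra over a densely valued field or a perfectoid ring, then $\calM(A)$ is a single point, so that the topology of $A$ comes from a multiplicative norm \cite[Theorems~3.7 and~4.2]{kedlaya}. These results may be read as existence theorems: if $\calM(A)$ has two points, then $A$ has a nonzero maximal ideal.

In this paper, we construct maximal ideals in prescribed places. Say that $A$ \emph{has enough maximal ideals} if every nonempty open subset of $\calM(A)$ contains the entire zero locus of some maximal ideal. For a field, this is the conclusion of Kedlaya's theorems; for a Tate algebra, it is the density of the classical points. We prove that every stably uniform Banach algebra over a densely valued field has enough maximal ideals (Theorem~\ref{T:stably uniform}). The same is true of every perfectoid ring, so the quotients of such a ring which are perfectoid fields are dense in its spectrum (Theorem~\ref{T:perfectoid}). For open sets defined by a single function, we need only that $A$ is uniform and has a topologically nilpotent unit (Theorem~\ref{T:one function}). This follows from a sharp bound on the distance from an element to the set of nonunits (Theorem~\ref{T:distance}), and it contains both of Kedlaya's theorems.

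One would like to have enough maximal ideals in every uniform Banach algebra over a nonarchimedean field $F$. We show that this is the case exactly when the residue field or the value group of $F$ is uncountable (Theorem~\ref{T:dichotomy}). Over such a field, every Banach algebra has enough maximal ideals; over any other field, there is a counterexample with a multiplicative norm and an open set defined by two functions. We do not settle the case of stably uniform algebras over a discretely valued field with countable residue field (Question~\ref{Q:discrete}).

\section{Banach rings and Zariski closed sets}

\begin{defn}
A \emph{Banach ring} is a commutative ring $A$ which is complete for a submultiplicative nonarchimedean norm $|\bullet|$, with $|1| = 1$ if $A \neq 0$. It is a \emph{Banach field} if its underlying ring is a field, and a \emph{nonarchimedean field} if moreover its topology is defined by a nontrivial multiplicative norm.

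A unit $c \in A$ is \emph{multiplicative} if $|c|\,|c^{-1}| = 1$; then $|cf| = |c|\,|f|$ for all $f \in A$. For $A \neq 0$, the norms of the multiplicative units form a subgroup $\Gamma(A)$ of $\RR^+$. If $c$ is a multiplicative unit and $|d| < |c|$, then $c-d$ is a multiplicative unit of norm $|c|$. So is the image of $c$ under any submetric homomorphism to a nonzero Banach ring.
\end{defn}

\begin{hypothesis} \label{H:Tate}
Throughout the paper, $A$ is a nonzero Banach ring with a multiplicative unit $\varpi$ of norm $q^{-1} < 1$. When $A$ is a Banach algebra over a nonarchimedean field $F$, we take $\varpi \in F$ and assume that $|\lambda f| = |\lambda|\,|f|$ for $\lambda \in F$, $f \in A$; thus $|F^\times| \subseteq \Gamma(A)$.
\end{hypothesis}

\begin{remark} \label{R:normalize}
As a condition on the topology, this only asks for a topologically nilpotent unit $\varpi$, which exists for instance in any nondiscrete Banach field. Indeed, replace $\varpi$ by a power of norm less than $1$, and let $A_0$ be the closed unit ball. Then $f \mapsto \inf\{2^{-n}: n \in \ZZ, f \in \varpi^n A_0\}$ is a norm with the same topology for which $\varpi$ is multiplicative. For algebras over a field, see \cite[Lemma~2.9]{kedlaya}.
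\end{remark}

\begin{defn}
The \emph{Gel'fand spectrum} $\calM(A)$ is the space of nonzero multiplicative seminorms on $A$ bounded by $|\bullet|$, with the topology of pointwise convergence. We use the following results of Berkovich \cite[Theorem~1.2.1, Corollary~1.2.4, Theorem~1.3.1]{berkovich}. The space $\calM(A)$ is nonempty, compact, and Hausdorff. An element $f$ is a unit if and only if
\[
\mu(f) := \min\{\alpha(f): \alpha \in \calM(A)\}
\]
is positive. Finally,
\[
|f|_{\spect} := \lim_{n \to \infty} |f^n|^{1/n} = \max\{\alpha(f): \alpha \in \calM(A)\}.
\]
Note that $\alpha(c) = |c|$ for every $\alpha \in \calM(A)$ and every multiplicative unit $c$.

The ring $A$ is \emph{uniform} if its power-bounded elements form a bounded set. By scaling with powers of $\varpi$, this is equivalent to the existence of a constant $C$ with $|f| \leq C |f|_{\spect}$ for all $f \in A$.
\end{defn}

\begin{defn}
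For an ideal $I$ of $A$, let $V(I)$ be the set of $\alpha \in \calM(A)$ which vanish on $I$. Sets of this form are \emph{Zariski closed}. The set $V(I)$ is the spectrum of the quotient of $A$ by the closure of $I$, and it is nonempty if $I \neq A$.

We say that $A$ \emph{has enough maximal ideals} if every nonempty open subset of $\calM(A)$ contains $V(\frakm)$ for some maximal ideal $\frakm$, or equivalently, contains a nonempty Zariski closed set. A Banach field has enough maximal ideals if and only if its spectrum is a point.
\end{defn}

\begin{remark} \label{R:independent}
This property does not depend on the norm chosen in Hypothesis~\ref{H:Tate}. Indeed, a continuous multiplicative seminorm $\alpha$ with $\alpha(\varpi) = q^{-1}$ is bounded by a multiple of $|\bullet|$ (by scaling), and hence by $|\bullet|$ (by taking powers). The spectra for two choices of norm are therefore identified by a homeomorphism $\alpha \mapsto \alpha^{s(\alpha)}$, which preserves kernels.
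\end{remark}

We next show that a Zariski closed set may be constructed locally, as long as it stays away from the boundary of the region in which one works.

\begin{defn} \label{D:localization}
Write $A\{T_1,\dots,T_n\}$ for the completion of $A[T_1,\dots,T_n]$ for the Gauss norm. For finite tuples $f = (f_i)$, $g = (g_j)$ in $A$, let $A\{f, g^{-1}\}$ be the quotient of $A\{(S_i), (T_j)\}$ by the closure of the ideal generated by the elements $S_i - f_i$ and $g_j T_j - 1$. Restriction identifies its spectrum with the subset of $\calM(A)$ on which $\alpha(f_i) \leq 1$ and $\alpha(g_j) \geq 1$ for all $i,j$. This subset contains the open set
\begin{equation} \label{eq:basic open}
\{\alpha \in \calM(A): \alpha(f_i) < 1, \ \alpha(g_j) > 1 \text{ for all } i,j\}.
\end{equation}
The sets \eqref{eq:basic open} form a basis of $\calM(A)$, because comparing $\alpha(h)$ with $q^{k/m}$ is the same as comparing $\alpha(\varpi^k h^m)$ with $1$.

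Following \cite{buzzard-verberkmoes}, we say that $A$ is \emph{stably uniform} if all of its rational localizations are uniform. We use only the consequence that every ring obtained from $A$ by repeating the construction $A \mapsto A\{f,g^{-1}\}$ is uniform.
\end{defn}

\begin{lemma} \label{L:finite}
Let $C$ be a quotient of $A\{T_1,\dots,T_n\}$ by a closed ideal, and suppose that the $T_i$ are topologically nilpotent in $C$. Then $C$ is a finite $A$-module. If also $A$ has dense image in $C$, then $A \to C$ is surjective, and the norm on $C$ is equivalent to the quotient norm from $A$.
\end{lemma}
\begin{proof}
Let $A_0$ be the closed unit ball of $A$, and let $C_0$ be the image of the closed unit ball of $A\{T_1,\dots,T_n\}$. Then $C_0$ is an open bounded subring of $C$. Choose $N$ with $T_i^N \in \varpi C_0$ for all $i$, and let $e_1,\dots,e_d$ be the monomials in the $T_i$ with all exponents less than $N$. Then
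\begin{equation} \label{eq:generators}
C_0 = A_0 e_1 + \cdots + A_0 e_d + \varpi C_0.
\end{equation}
Iterating this and using the completeness of $A$, we get $C_0 = \sum_j A_0 e_j$. Since $C = C_0[\varpi^{-1}]$, the first claim follows.

The equality \eqref{eq:generators} persists if we change the $e_j$ by elements of $\varpi C_0$. If $A$ has dense image, we may thus take the $e_j$ in that image. Then $C_0$ is the image of a bounded subset of $A$, which gives the second claim.
\end{proof}

\begin{cor} \label{C:local}
A Zariski closed subset of $\calM(A\{f,g^{-1}\})$ which is contained in the open set \eqref{eq:basic open} is Zariski closed in $\calM(A)$.
\end{cor}
\begin{proof}
Write the subset as $\calM(C)$, where $C$ is a quotient of $A\{f,g^{-1}\}$ by a closed ideal. In $C$, the elements $f_i$ and $g_j^{-1}$ have spectral seminorm less than $1$, so $C$ is finite over $A$ by Lemma~\ref{L:finite}. Hence $g_j^{-1}$ satisfies a monic equation over $A$, say of degree $d$. Multiplying it by $g_j^{d-1}$ shows that $g_j^{-1}$ lies in the image of $A$. This image is therefore dense, and the second part of Lemma~\ref{L:finite} gives $\calM(C) = V(\ker(A \to C))$.
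\end{proof}

\begin{remark} \label{R:reduction}
Inside $\calM(A\{f,g^{-1}\})$, the set \eqref{eq:basic open} is defined by $\alpha(f_i) < 1$ and $\alpha(g_j^{-1}) < 1$. Consequently, to find enough maximal ideals in a class of rings preserved by $A \mapsto A\{f,g^{-1}\}$, it suffices to treat open sets of the form $\{\alpha: \alpha(f_1) < 1, \dots, \alpha(f_n) < 1\}$.
\end{remark}

\section{Uniform Banach rings}

In a complex uniform algebra, a function which is small at some point is close to a nonunit, since one can subtract its value at that point. Here the value need not be a constant. We instead make the function smaller step by step, by either multiplying or dividing by a suitable element.

\begin{lemma} \label{L:step}
For every unit $f \in A$, there exists $f' \in A$ with
\[
|f - f'|_{\spect} \leq q \mu(f), \qquad \mu(f') \leq q^{-1/4} \mu(f).
\]
\end{lemma}
\begin{proof}
Put $\mu := \mu(f)$. Choose integers $N \geq 4$ and $k$ such that $s := q^{-k} \mu^{-N}$ lies in $[q^{1/2}, q]$. (If $\log_q \mu$ is rational, we can arrange that $s = q$; otherwise, its multiples are dense modulo $1$.) Put $h := \varpi^k f^{-N}$. For $\alpha \in \calM(A)$, we have $\alpha(h) = s (\mu/\alpha(f))^N$, and so
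\begin{equation} \label{eq:peak}
\alpha(fh) \leq q\mu, \qquad \alpha(h) \geq 1 \ \Longrightarrow \ \alpha(f) \leq q^{1/4} \mu.
\end{equation}

Suppose first that $\alpha(1+h) \leq q^{-1/2}$ for some $\alpha$, and put $f' := f(1+h)$. For this $\alpha$ we have $\alpha(h) = 1$, so \eqref{eq:peak} gives $\alpha(f') \leq q^{-1/4}\mu$. It also gives $|f-f'|_{\spect} \leq q\mu$.

Suppose next that $\alpha(1+h) > q^{-1/2}$ for all $\alpha$. Then $1+h$ is a unit, and we put $f' := f/(1+h)$, so that $f - f' = fh/(1+h)$. If $\alpha(h) < 1$, then $\alpha(f-f') = \alpha(fh) \leq q\mu$. If $\alpha(h) \geq 1$, then $\alpha(h/(1+h)) \leq q^{1/2}$, so $\alpha(f-f') \leq q^{3/4}\mu$. Finally, at a point where $\alpha(f) = \mu$, we have $\alpha(1+h) = s$ and hence $\alpha(f') \leq q^{-1/2}\mu$.
\end{proof}

\begin{theorem} \label{T:distance}
Suppose that $A$ is uniform. For every $f \in A$, there is a nonunit $g \in A$ with
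\[
|f-g|_{\spect} \leq q \mu(f).
\]
If $\Gamma(A)$ is dense in $\RR^+$, then $\inf\{|f-g|_{\spect}: g \notin A^\times\} = \mu(f)$.
\end{theorem}
\begin{proof}
Put $f_0 := f$. If $f_n$ is a unit, obtain $f_{n+1}$ from it by Lemma~\ref{L:step}; otherwise, put $f_{n+1} := f_n$. Then
\[
\mu(f_n) \leq q^{-n/4}\mu(f), \qquad |f_{n+1} - f_n|_{\spect} \leq q^{1-n/4}\mu(f).
\]
As $A$ is uniform, the $f_n$ converge to some $g \in A$, and $|f-g|_{\spect} \leq q\mu(f)$. The function $\mu$ is continuous, so $\mu(g) = 0$.

If $\Gamma(A)$ is dense, we may choose $\varpi$ with $q$ arbitrarily close to $1$. Conversely, any nonunit $g$ vanishes at some $\alpha$, and then $|f-g|_{\spect} \geq \alpha(f) \geq \mu(f)$.
\end{proof}

The factor $q$ cannot be reduced.
\begin{example}
Let $F$ be a discretely valued nonarchimedean field with uniformizer $\varpi$ and valuation ring $\frako_F$. Let $A$ be the ring of series $\sum_{n \in \ZZ} a_n T^n$ over $F$ for which $|a_n|$ is bounded as $n \to +\infty$ and $|a_n| q^{-n} \to 0$ as $n \to -\infty$. It is a uniform Banach ring for the maximum of the Gauss norms of radii $q^{-1}$ and $1$, and this norm takes values in $q^{\ZZ} \cup \{0\}$. We have $\mu(T^{-1}) = |T|^{-1} = 1$.

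Suppose that $a \in A$ satisfies $|a| < q$, so that $|a| \leq 1$. Write $a = a^+ + a^-$, where $a^-$ consists of the terms of negative degree. Then $1 - Ta^+$ is a unit of $\frako_F[[T]]$ and $|Ta^-| \leq q^{-1}$, so $T^{-1} - a$ is a unit of $A$. Thus every nonunit is at distance at least $q$ from $T^{-1}$.
\end{example}

\begin{theorem} \label{T:one function}
Suppose that $A$ is uniform. Let $f \in A$, let $J$ be an open subset of $[0,\infty)$, and suppose that $U := \{\alpha \in \calM(A): \alpha(f) \in J\}$ is nonempty. Then there is a nonunit $g$ with $V(g) \subseteq U$. In particular, $U$ contains $V(\frakm)$ for some maximal ideal $\frakm$.
\end{theorem}
\begin{proof}
Choose $\alpha_0 \in U$ and put $r := \alpha_0(f)$. If $r = 0$, take $g := f$. Otherwise, choose $a < r < b < b'$ in $q^{\QQ}$ with $[a,b'] \subseteq J$. For a suitable $m \geq 1$, there are $u, v \in \varpi^{\ZZ} f^m$ such that
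\[
\alpha(u) = (\alpha(f)/a)^m, \qquad \alpha(v) = (\alpha(f)/b)^m \qquad (\alpha \in \calM(A)).
\]
The element $1-u$ can vanish only where $\alpha(f) = a$, so we are done unless it is a unit. In that case, choose a positive integer $M$ with $(b'/b)^{M-1} \geq b/a$, and put $w := (1-v)^M/(1-u)$. Then $\alpha(w) = 1$ if $\alpha(f) < a$, and $\alpha(w) \geq 1$ if $\alpha(f) > b'$, while $\alpha_0(w) = (a/r)^m < 1$. After replacing $w$ by a power, we have $q\mu(w) < 1$. Theorem~\ref{T:distance} now gives a nonunit $g$ with $|w-g|_{\spect} < 1$. Any $\alpha \in V(g)$ has $\alpha(w) < 1$, and so lies in $U$.
\end{proof}

\begin{cor} \label{C:uniform}
Suppose that $A$ is uniform.
\begin{enumerate}
\item[(a)] For every $f \in A$, we have $|f|_{\spect} = \sup_{\frakm} \min_{\alpha \in V(\frakm)} \alpha(f)$, where $\frakm$ runs over the maximal ideals of $A$.
\item[(b)] The Jacobson radical of $A$ is zero.
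\item[(c)] If $A$ has finitely many maximal ideals, then it is a finite product of nonarchimedean fields.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Theorem~\ref{T:one function} with $J = (r, \infty)$ for $0 \leq r < |f|_{\spect}$, and it implies (b). In (c), part (b) gives $A = \prod_i A/\frakm_i$ as a ring, so $\calM(A)$ is the union of the $V(\frakm_i)$. By (a), every point of $V(\frakm_i)$ agrees with $|\bullet|_{\spect}$ on the $i$-th factor. Hence $V(\frakm_i)$ is a single point $\alpha_i$, and the topology of $A$ is defined by the complete norm $\max_i \alpha_i$.
\end{proof}

\begin{remark}
When $A$ is a field, (c) recovers \cite[Theorems~3.7 and~4.2]{kedlaya} with no condition on a base field (compare \cite[Question~3.1]{kedlaya}). Over an algebraically closed base field, this case goes back to Guennebaud \cite{guennebaud}; see \cite[Remark~3.10]{kedlaya}. Also over an algebraically closed field, Escassut and Ma\"{\i}netti \cite{escassut-mainetti} showed that for uniform $A$, the norm $|f|_{\spect}$ is the supremum of $\alpha(f)$ over those $\alpha$ whose kernel is maximal. That result implies (b) in their setting. It is (a) with the minimum replaced by a maximum, and so it gives no information when $A$ is a field.
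\end{remark}

\section{Stably uniform Banach rings}

Theorem~\ref{T:one function} cannot simply be applied to several functions in turn. The zero locus found for the first function may miss the region where the others are small, and the quotient ring may fail to be uniform. We need a construction of functions vanishing at a point chosen in advance. This is available for a function which stays away from many constants.

\begin{defn}
A real number $\rho > 0$ is \emph{admissible} for $f \in A$, with \emph{exponent} $m \geq 1$, if there is a sequence $\lambda_1, \lambda_2, \dots$ in $A$ with the following properties.
\begin{enumerate}
\item[(a)] The norms $|\lambda_i|$ converge to $\rho^m$.
\item[(b)] For $i \neq j$, the difference $\lambda_i - \lambda_j$ is a multiplicative unit of norm $\max\{|\lambda_i|, |\lambda_j|\}$.
\item[(c)] The elements $f^m - \lambda_i$ are units, and their inverses form a bounded set.
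\end{enumerate}
Condition (b) holds whenever the $\lambda_i$ are multiplicative units with distinct norms.
\end{defn}

\begin{lemma} \label{L:cutoff}
Let $\rho$ be admissible for $f$ with exponent $m$. There is a constant $C \geq 1$ such that for every positive multiple $D$ of $m$, there exist $e, u \in A$ with
\[
e = f^D u, \qquad |e| \leq C, \qquad |u| \leq C\rho^{-D}, \qquad |f^E(1-e)| \leq C \rho^E
\]
for all multiples $E$ of $m$ in $[0,D]$.
\end{lemma}
\begin{proof}
Put $t := f^m$ and $\sigma := \rho^m$. Let $K$ bound the norms $|(t - \lambda_i)^{-1}|$, and put $C := 2\max\{1, \sigma K\}$. Given $D$, put $N := D/m$ and $d := 2N$, and choose $\theta > 1$ with $\theta^{3d} \leq 2$. After dropping finitely many terms, we may assume that $\theta^{-1}\sigma \leq |\lambda_i| \leq \theta\sigma$ for all $i$.

For $Q = \sum_k Q_k X^k \in A[X]$, write $|Q|_\sigma := \max_k |Q_k|\sigma^k$. Put $P := \prod_{i=1}^d (X - \lambda_i)$, so that $|P|_\sigma \leq (\theta\sigma)^d$. If $\deg Q \leq d$, then Lagrange interpolation gives
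\[
\frac{Q(t)}{P(t)} = Q_d + \sum_{i=1}^d \frac{Q(\lambda_i)}{P'(\lambda_i)} \cdot \frac{1}{t - \lambda_i}.
\]
Here $|Q_d| \leq \sigma^{-d}|Q|_\sigma$, $|Q(\lambda_i)| \leq \theta^d |Q|_\sigma$, and $|P'(\lambda_i)^{-1}| \leq (\theta/\sigma)^{d-1}$. Therefore
\begin{equation} \label{eq:partial fractions}
|Q(t)/P(t)| \leq \theta^{2d} \max\{1, \sigma K\}\, \sigma^{-d} |Q|_\sigma \leq C (\theta\sigma)^{-d} |Q|_\sigma.
\end{equation}
Write $P = P^- + X^N P^+$ with $\deg P^- < N$, and put $u := P^+(t)/P(t)$ and $e := t^N u$. Then $1 - e = P^-(t)/P(t)$. The three bounds follow from \eqref{eq:partial fractions} with $Q = X^N P^+$, $Q = P^+$, and $Q = X^{E/m} P^-$, respectively.
\end{proof}

\begin{prop} \label{P:separate}
Let $f \in A$ and $0 < a < b$, and suppose that the numbers admissible for $f$ are dense in $(a,b)$. Then there exists $y \in A$ such that for all $\alpha \in \calM(A)$,
\[
\alpha(f) \leq a \ \Longrightarrow \ \alpha(y) = 0, \qquad \alpha(f) \geq b \ \Longrightarrow \ \alpha(y) = 1.
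\]
\end{prop}
\begin{proof}
Choose admissible numbers $\rho_1 > \rho_2 > \cdots$ in $(a,b)$, with exponents $m_n$ and constants $C_n$ as in Lemma~\ref{L:cutoff}. Then choose positive integers $D_1 \leq D_2 \leq \cdots$, with $D_n$ divisible by $m_n m_{n+1}$, such that
\[
C_1 \cdots C_{n+1} (\rho_{n+1}/\rho_n)^{D_n} \leq 2^{-n}, \qquad
C_n (a/\rho_n)^{D_n} \leq \tfrac{1}{2}, \qquad
C_n (\rho_n/b)^{D_n} \leq \tfrac{1}{2}.
\]
Let $e_n = f^{D_n} u_n$ be given by Lemma~\ref{L:cutoff} for $\rho_n$ and $D_n$, and put $y_n := e_1 \cdots e_n$. We have
\[
y_n - y_{n+1} = e_1 \cdots e_{n-1} \cdot u_n \cdot f^{D_n}(1 - e_{n+1}),
\]
so $|y_n - y_{n+1}| \leq 2^{-n}$. Let $y$ be the limit of the $y_n$. If $\alpha(f) \leq a$, then $\alpha(e_n) \leq C_n(a/\rho_n)^{D_n} \leq \frac12$ for all $n$, so $\alpha(y) = 0$. If $\alpha(f) \geq b$, then $\alpha(1 - e_n) \leq C_n (\rho_n/b)^{D_n} \leq \frac12$ for all $n$, so $\alpha(y) = 1$.
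\end{proof}

\begin{remark}
The idea of truncating $P$ and multiplying the resulting approximate idempotents is taken from \cite[Example~3.4, Theorem~3.7]{kedlaya}. Functions with this vanishing behavior also underlie Escassut's theory of $T$-filters \cite{escassut-book}. The estimate \eqref{eq:partial fractions} holds for the given norm, which is why Proposition~\ref{P:separate} requires neither uniformity nor a base field. The nested boxes in the next proof are a version of \cite[Lemma~3.6]{kedlaya} for several functions.
\end{remark}

\begin{theorem} \label{T:stably uniform}
Suppose that $A$ is stably uniform and that $\Gamma(A)$ is dense in $\RR^+$. Then $A$ has enough maximal ideals. In particular, this holds for every stably uniform Banach algebra over a nonarchimedean field $F$ with $|F^\times|$ dense in $\RR^+$.
\end{theorem}
\begin{proof}
By Remark~\ref{R:reduction}, it suffices to find a nonempty Zariski closed subset of a nonempty set $U = \{\alpha: \alpha(f_1) < 1, \dots, \alpha(f_n) < 1\}$.

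By a \emph{box}, we mean a tuple $Q = (g_i, r_i)_{i=1}^n$ with $g_i \in A$ and $r_i \in \Gamma(A)$, for which the first of the sets
\[
U_Q := \{\alpha: \alpha(g_i) < r_i \text{ for all } i\}, \qquad
K_Q := \{\alpha: \alpha(g_i) \leq r_i \text{ for all } i\}
\]
is nonempty. A box $Q' = (g_i', r_i')$ \emph{refines} $Q$ if $r_i' \leq r_i$ and $|g_i' - g_i| < r_i$ for all $i$. This relation is transitive and implies that $U_{Q'} \subseteq U_Q$. If in addition $r_i' < r_i$ for all $i$, then $K_{Q'} \subseteq U_Q$. Call an index $i$ \emph{blocked} for $Q$ if
\[
\inf\{\alpha(g_i - h): \alpha \in U_Q, \ h \in A, \ |h| < r_i\} > 0.
\]
A blocked index stays blocked under refinement. Among the refinements of the box $(f_i, 1)$, fix one, $Q = (g_i, r_i)$, whose set $S$ of blocked indices is maximal. Then every refinement of $Q$ has the same blocked indices.

We first construct a point $\alpha \in U_Q$ and elements $g_i^*$, for $i \notin S$, such that
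\begin{equation} \label{eq:common zero}
|g_i^* - g_i| < r_i, \qquad \alpha(g_i^*) = 0.
\end{equation}
If every index is blocked, any point of $U_Q$ will do. Otherwise, let $Q' = (g'_j, r'_j)$ refine $Q$, let $i \notin S$, and choose $r \in \Gamma(A)$ with $r < r_i'/2$. As $i$ is not blocked for $Q'$, there are $\beta \in U_{Q'}$ and $h \in A$ with $|h| < r_i'$ and $\beta(g_i' - h) < r$. Replace $(g_i', r_i')$ by $(g_i' - h, r)$, and decrease each of the other radii slightly, keeping $\beta$ in the open set of the box. The result is a refinement $Q''$ of $Q'$ with $K_{Q''} \subseteq U_{Q'}$.

Start from $Q_0 := Q$ and repeat this step, letting $i$ cycle through the complement of $S$. We obtain boxes $Q_k = (g_{i,k}, r_{i,k})$. By compactness, the nested sets $K_{Q_k}$ have a common point $\alpha$, which lies in $U_Q$. For $i \notin S$, the radii $r_{i,k}$ tend to $0$, so the $g_{i,k}$ converge to some $g_i^*$. Open balls in $A$ are closed, so $|g_i^* - g_{i,k}| < r_{i,k}$ for all $k$. Hence $\alpha(g_i^*) \leq r_{i,k}$ for all $k$, and \eqref{eq:common zero} holds.

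Now put $g_i^* := g_i$ for $i \in S$. For each $i$, choose a multiplicative unit $c_i$ with $\alpha(g_i^*) < |c_i| < r_i$, and put
\[
B := A\{g_1^*/c_1, \dots, g_n^*/c_n\}.
\]
Then $\alpha \in \calM(B) \subseteq U_Q \subseteq U$. Let $i \in S$, and let $\lambda$ run over the multiplicative units of $A$ of norm less than $r_i$. Since $i$ is blocked, the elements $g_i - \lambda$ are units in $B$, and their inverses have bounded spectral seminorm. Since $B$ is uniform, these inverses form a bounded set. By the density of $\Gamma(A)$, it follows that every $\rho \in (0, r_i)$ is admissible for $g_i$ in $B$, with exponent $1$. Proposition~\ref{P:separate} thus gives an element $y_i \in B$ which vanishes at $\alpha$, but at no point $\beta$ with $\beta(g_i) = |c_i|$.

For $i \notin S$, put $y_i := g_i^*$. The subset $V(y_1,\dots,y_n)$ of $\calM(B)$ contains $\alpha$, and each of its points $\beta$ satisfies $\beta(g_i^*/c_i) < 1$ for all $i$. By Corollary~\ref{C:local}, it is Zariski closed in $\calM(A)$.
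\end{proof}

\section{Banach algebras over large and small fields}

We now determine when stable uniformity can be dropped. Throughout this section, $F$ is a nonarchimedean field with valuation ring $\frako_F$, maximal ideal $\frakm_F$, and residue field $\kappa_F$.

\begin{lemma} \label{L:uncountable}
Suppose that $\kappa_F$ or $|F^\times|$ is uncountable. Let $f$ be an element of a Banach algebra over $F$ such that $f^m - \lambda$ is a unit for all $m \geq 1$ and $\lambda \in F$. Then the numbers admissible for $f$ are dense in $\RR^+$.
\end{lemma}
\begin{proof}
Any uncountable family in a normed ring has an infinite bounded subfamily. Suppose that $\kappa_F$ is uncountable, and let $\rho \in q^{\QQ}$. Write $\rho^m = |c|$ with $c \in F$. Applying the first sentence to the elements $(f^m - cu)^{-1}$, with $u$ running over representatives of $\kappa_F^\times$, shows that $\rho$ is admissible.

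Suppose that $|F^\times|$ is uncountable, and let $0 < a < b$. Countably many translates of $[a,b]$ by elements of $|F^\times|$ cover $\RR^+$, so $|F^\times| \cap [a,b]$ is uncountable. We can therefore find a sequence $\lambda_i \in F$, with distinct norms in $[a,b]$, for which the $(f - \lambda_i)^{-1}$ are bounded. Any limit point of the $|\lambda_i|$ is admissible.
\end{proof}

\begin{prop} \label{P:large}
If $\kappa_F$ or $|F^\times|$ is uncountable, then every Banach algebra $A$ over $F$ has enough maximal ideals.
\end{prop}
\begin{proof}
By Remark~\ref{R:reduction}, it suffices to treat a nonempty set $U = \{\alpha: \alpha(f_1) < 1, \dots, \alpha(f_n) < 1\}$. For $\beta \in U$, let $S(\beta)$ be the set of $i$ such that $\beta(f_i^m - \lambda) = 0$ for some $m \geq 1$ and $\lambda \in F$. Choose $\alpha \in U$ with $S := S(\alpha)$ maximal, and for $i \in S$ choose $m_i, \lambda_i$ with $\alpha(f_i^{m_i} - \lambda_i) = 0$. Choose $N$ such that $\alpha(f_i) < b := q^{-1/N}$ for all $i$. Let $C$ be the quotient of $A\{f_1^N/\varpi, \dots, f_n^N/\varpi\}$ by the closure of the ideal generated by the $f_i^{m_i} - \lambda_i$ for $i \in S$. Then $\alpha \in \calM(C) \subseteq U$.

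Every $\beta \in \calM(C)$ satisfies $\beta(f_i) = \alpha(f_i) < b$ for $i \in S$, and $S(\beta) = S$ by maximality. So for $j \notin S$, Lemma~\ref{L:uncountable} applies to $f_j \in C$. Proposition~\ref{P:separate} then gives $y_j \in C$ which vanishes at $\alpha$, but at no point $\beta$ with $\beta(f_j) = b$. The common zero locus of the $y_j$ in $\calM(C)$ is a nonempty subset of $U$, and it is Zariski closed in $\calM(A)$ by Corollary~\ref{C:local}.
\end{proof}

\begin{remark}
For a Banach field over an algebraically closed $F$, Proposition~\ref{P:large} is a result of Escassut, who calls such $F$ \emph{strongly valued}. He also showed that without this condition, a maximal ideal can be the kernel of more than one point of the spectrum; see \cite{escassut-krasner, escassut-book}. We need an example of this known phenomenon over every remaining field, so we include a construction.
\end{remark}

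\begin{example} \label{exa:interval}
Suppose that $F$ is algebraically closed and that $\kappa_F$ and $|F^\times|$ are countable. Put $J := [q^{-1}, 1]$. For $\rho \in J$, let $|\bullet|_\rho$ be the $\rho$-Gauss norm on $F(z)$, and let $R$ be the completion of $F(z)$ for $|\bullet|_J := \sup_{\rho \in J} |\bullet|_\rho$. We construct a Banach field $B$, with $F[z] \subseteq B \subseteq R$, whose spectrum consists of the $|\bullet|_\rho$ for $\rho \in J$.

The group $F^\times/(1 + \frakm_F)$ is countable. Let $\lambda_2, \lambda_3, \dots$ represent its classes with norm in $J$, and put
\[
u_0 := z, \qquad u_1 := \varpi/z, \qquad u_j := \lambda_j/(z - \lambda_j) \quad (j \geq 2).
\]
Then $|u_j|_J \leq 1$ for all $j$. For $l \geq 1$, let $G_l$ be the closed $\frako_F$-subalgebra of $R$ generated by the elements $\varpi^k u_j^{k^2}$ with $j \leq l$ and $k \geq 1$. We claim that there exists $\delta_l > 0$ such that
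\begin{equation} \label{eq:propagation}
g \in G_l, \ |g|_J > 1/l \quad \Longrightarrow \quad |g|_\rho \geq \delta_l \text{ for all } \rho \in J.
\end{equation}

The numbers $|\lambda_2|, \dots, |\lambda_l|$ cut $J$ into at most $l$ closed intervals. If $r$ and $\rho$ lie in the same one, then
\begin{equation} \label{eq:three circles}
|g|_{r^\tau \rho^{1-\tau}} \leq |g|_r^\tau \, |g|_\rho^{1-\tau} \qquad (g \in G_l, \ 0 < \tau < 1).
\end{equation}
Indeed, this holds for polynomials, with equality for $z, z - \lambda_2, \dots, z - \lambda_l$; it therefore holds on $F[u_0,\dots,u_l]$ and on its closure. Now fix $\eta > 0$, and choose $n$ with $q^{-n} < \eta$. Only finitely many monomials in the generators of $G_l$ involve $\varpi$ to a total power less than $n$. Hence there is an integer $d$, depending only on $l$ and $\eta$, such that every $g \in G_l$ is within $q^{-n}$ of a quotient $s$ of two polynomials of degree at most $d$. If $|g|_\rho \geq \eta$, then $g$ and $s$ have the same Gauss norms at all radii in $J$ near $\rho$. For small $\tau$, the left side of \eqref{eq:three circles} is then at least $q^{-d\tau}|g|_\rho$, and so $|g|_r \geq q^{-d}\eta$. Thus a lower bound at one point of one of our intervals gives a lower bound, independent of $g$, on that whole interval. Applying this at most $l$ times proves \eqref{eq:propagation}.

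Choose positive integers $n_0 < n_1 < \cdots$ with $q^{-n_{l+1}} < \delta_l$ for $l \geq 1$. Let $C$ be the completion of $F[X_{j,k}: j \geq 0, k \geq 1]$ for the Gauss norm. Let $B$ be the image of the submetric homomorphism
\[
C \to R, \qquad X_{j,k} \mapsto \varpi^{n_j + k} u_j^{k^2},
\]
equipped with the quotient norm from $C$. The ring $F[u_0, u_1, \dots]$, which is a localization of $F[z]$, is dense in $B$, and each $|\bullet|_\rho$ with $\rho \in J$ lies in $\calM(B)$.

Conversely, let $\beta \in \calM(B)$. Since $\beta(u_j)^{k^2} \leq q^{n_j+k}$ for all $k$, we have $\beta(u_j) \leq 1$ for all $j$. In particular, $\rho := \beta(z)$ lies in $J$. If $\lambda \in F$ has norm $\rho$, choose $j$ with $|\lambda - \lambda_j| < \rho$; then $\beta(u_j) \leq 1$ forces $\beta(z - \lambda_j) = \rho$, and so $\beta(z - \lambda) = \rho$. Hence $\beta(z - \lambda) = \max\{\rho, |\lambda|\}$ for every $\lambda \in F$, and $\beta = |\bullet|_\rho$.

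Finally, suppose that $g \in B$ is not a unit, so that $|g|_\rho = 0$ for some $\rho \in J$. After scaling, $g$ lifts to the unit ball of $C$. Setting $X_{j,k} = 0$ for $j > l$ in this lift yields $g_l \in G_l$ with $|g - g_l|_J \leq q^{-n_{l+1}}$. Then $|g_l|_\rho < \delta_l$, so $|g_l|_J \leq 1/l$ by \eqref{eq:propagation}. Letting $l \to \infty$ gives $g = 0$. Thus $B$ is a field.
\end{example}

The field $B$ is not uniform, by Corollary~\ref{C:uniform}. However, the open unit disc over $B$ can be placed inside the spectrum of a ring with a multiplicative norm.

\begin{theorem} \label{T:dichotomy}
For a nonarchimedean field $F$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] At least one of $\kappa_F$ and $|F^\times|$ is uncountable.
\item[(b)] Every Banach algebra over $F$ has enough maximal ideals.
\item[(c)] Every uniform Banach algebra over $F$ has enough maximal ideals.
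\end{enumerate}
If they fail, then there exist a Banach algebra $A$ over $F$ with multiplicative norm and elements $f_1, f_2 \in A$ such that $\{\alpha: \alpha(f_1) < 1, \alpha(f_2) < 1\}$ is nonempty but contains no nonempty Zariski closed set.
\end{theorem}
\begin{proof}
By Proposition~\ref{P:large}, (a) implies (b), and clearly (b) implies (c). Suppose that (a) fails. Then it also fails for the completed algebraic closure of $F$, so in constructing $A$ we may assume that $F$ is algebraically closed.

Take $C \to B$ as in Example~\ref{exa:interval}, and let $I$ be its kernel. Let $C\{T^{\pm}\}$ be the completion of $C[T, T^{-1}]$ for the Gauss norm, which is multiplicative. Define the closed subalgebra
\[
A := \Bigl\{ \sum_{n \in \ZZ} c_n T^n \in C\{T^{\pm}\}: c_n \in I \text{ for all } n < 0 \Bigr\}.
\]
Reduction of coefficients is a continuous surjection $\pi: A \to B\{T\}$, which is open by the open mapping theorem. If $g \in \ker(\pi)$, then for each $n \geq 0$, the element $T^{-n} g$ lies in $A$ and has the same norm as $g$. Thus $\alpha(g) \leq \alpha(T)^n |g|$ for $\alpha \in \calM(A)$. It follows that every $\alpha$ with $\alpha(T) < 1$ vanishes on $\ker(\pi)$.

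Put $f_1 := T$, and let $f_2 \in C$ be a lift of $z$. The set $U := \{\alpha: \alpha(f_1) < 1, \alpha(f_2) < 1\}$ contains the point obtained by applying $\pi$, setting $T = 0$, and taking the Gauss norm of radius $q^{-1}$. Suppose that $V(\frakm) \subseteq U$ for some maximal ideal $\frakm$. Then $\frakm$ is the kernel of a point of $U$, so it contains $\ker(\pi)$. Hence $L := A/\frakm$ is a quotient of $B\{T\}$ in which both $T$ and $z$ are topologically nilpotent. By Lemma~\ref{L:finite}, $L$ is finite over the field $B$. A basis containing $1$ gives a continuous bijection $B^d \to L$, which is a homeomorphism by the open mapping theorem. So $z$ is topologically nilpotent in $B$. This is a contradiction, because $|\bullet|_1 \in \calM(B)$ and $|z|_1 = 1$.
\end{proof}

\begin{remark}
In particular, Theorem~\ref{T:one function} does not extend to two functions, and in Theorem~\ref{T:stably uniform}, stable uniformity cannot be weakened to uniformity. Uniform rings with nonuniform rational localizations were first constructed by Buzzard--Verberkmoes \cite{buzzard-verberkmoes} and Mihara \cite{mihara}. The ring $A$ above is a fiber product, or pinching. Birkbeck and Torzewski \cite{birkbeck-torzewski} use a pinching of this shape along a nilpotent thickening; see \cite[\S 3]{fu-sun} for another pinched algebra.
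\end{remark}

The following case is not covered by our results.
\begin{question} \label{Q:discrete}
Does Theorem~\ref{T:stably uniform} remain true when $\Gamma(A)$ is discrete? For example, does every stably uniform Banach algebra over $\QQ_p$ have enough maximal ideals? By Theorem~\ref{T:one function}, a counterexample would require an open set defined by at least two functions.
\end{question}

\section{Perfectoid rings and their field quotients}

\begin{defn}
Let $p$ be a prime, and write $A^\circ$ for the ring of power-bounded elements of $A$. As in \cite[Definition~4.1]{kedlaya}, we use Fontaine's definition: $A$ is \emph{perfectoid} if it is uniform and has a topologically nilpotent unit $\pi$ with $p \in \pi^p A^\circ$ for which the $p$-th power map $A^\circ/(\pi) \to A^\circ/(\pi^p)$ is onto. A \emph{perfectoid field} is a perfectoid ring which is a nonarchimedean field.
\end{defn}

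A perfectoid ring need not be an algebra over a perfectoid field \cite[Remark~4.3]{kedlaya}, which is one reason for stating Theorem~\ref{T:stably uniform} in terms of $\Gamma(A)$. We use three known facts about a perfectoid ring $A$.
\begin{itemize}
\item[(i)] It is stably uniform \cite[Theorem~6.1.10]{scholze-weinstein}.
\item[(ii)] It has a topologically nilpotent unit admitting a $p^n$-th root for every $n$ \cite[Lemma~6.2.2]{scholze-weinstein}.
\item[(iii)] If a proper ideal $I$ is an intersection of kernels of points of $\calM(A)$, then $A/I$ is perfectoid for the quotient topology. This is \cite[Theorem~1.4]{dine}, which rests on \cite[Theorem~7.4]{bhatt-scholze}.
\end{itemize}

\begin{theorem} \label{T:perfectoid}
Every perfectoid ring $A$ has enough maximal ideals. Moreover, the points $\alpha$ for which $A/\ker(\alpha)$ is a perfectoid field are dense in every Zariski closed subset of $\calM(A)$.
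\end{theorem}
\begin{proof}
By (ii) and Remarks~\ref{R:normalize} and~\ref{R:independent}, we may assume that $\varpi$ has a $p^n$-th root for every $n$ and that $A$ carries its spectral norm. Every point of $\calM(A)$ takes the value $q^{-1/p^n}$ on such a root, which is therefore a multiplicative unit. Hence $\Gamma(A)$ is dense, and the first claim follows from (i) and Theorem~\ref{T:stably uniform}.

Let $Z$ be a nonempty Zariski closed set, and put $I := \bigcap_{\alpha \in Z} \ker(\alpha)$. By (iii), $A/I$ is a perfectoid ring with spectrum $Z$. So every nonempty open subset of $Z$ contains a point whose kernel is a maximal ideal $\frakm$. By (iii) again, $A/\frakm$ is perfectoid, and by Corollary~\ref{C:uniform}(c) it is a perfectoid field.
\end{proof}

\begin{remark}
The last step of the proof, that each $A/\frakm$ is a perfectoid field, is \cite[Corollary~4.6]{dine}. What Theorem~\ref{T:perfectoid} adds is that these quotients occur in every open set. The word \emph{Nullstellensatz} is also used for statements restricting which fields can occur as quotients, as in \cite{dine-garzella, gleason, kedlaya-mikami}. Our results locate maximal ideals, and do not assert that their residue fields are finite over a base field.
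\end{remark}

\end{document}
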